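\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fr}{\F_r}
\newcommand{\Fqbar}{\overline{\F}_q}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vladut}{Vl\u adu\c t}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\up}{up}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
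\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Curves of every genus in characteristic two]
{Curves of every genus with many points in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\ge16$ be a power of $4$. We prove that in every sufficiently large
genus $g$ there is a curve over $\Fq$ with at least
$(\frac89\sqrt q-O(1))g$ rational points. Asymptotically in $q$ this is
eight ninths of the Drinfeld--\Vladut\ upper bound; Elkies, Howe, Kresch,
Poonen, Wetherell and Zieve obtained one half. The curves are
Artin--Schreier double covers of Drinfeld modular curves in which all the
supersingular points split.
\end{abstract}


\maketitle

\section{Introduction}

Write $N_q(g)$ for the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $g$ over $\Fq$, and put
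\[
 A^{+}(q):=\limsup_{g\to\infty}N_q(g)/g
 \qquad\text{and}\qquad
 A^{-}(q):=\liminf_{g\to\infty}N_q(g)/g.
\]
Drinfeld and \Vladut~\cite{DV} proved that $A^+(q)\le\sqrt q-1$. For square
$q$ equality holds, as one sees from Shimura curves~\cite{Ih} or from
Drinfeld modular curves (see~\cite{El}).

A lower bound on $A^-(q)$ requires a good curve in each large genus, and
much less is known about this quantity. Elkies, Howe, Kresch, Poonen,
Wetherell and Zieve~\cite{EHKPWZ} answered a question of Serre by showing
that $A^-(q)$ is always positive. For even squares they obtained
\begin{equation}
\label{eqn-old}
 A^-(q)\ge\frac{\sqrt q-1}{2+\log2/\log q},
\end{equation}
with a similar bound for odd squares, and they raised the possibility that
$A^-(q)=\sqrt q-1$. Their factor $\frac12-o(1)$ is still the one recorded in
the recent discussion in~\cite[\S6]{MXX}. In characteristic two we replace
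it by $\frac89-o(1)$.

\begin{thm}
\label{thm-main}
Let $q=r^2$, where $r\ge4$ is a power of $2$. For every sufficiently
large~$g$ we have
\[
 N_q(g)>\frac{8r(r-1)^2}{9r^2-8r+1}\,(g-1).
\]
In particular, $A^-(q)>\frac89\sqrt q-1$ for every even square $q\ge64$.
\end{thm}

The first values, rounded down, are as follows.
\[
\begin{array}{l|ccc}
 q & 16 & 64 & 256\\ \hline
 \text{lower bound \eqref{eqn-old}} & 1.33 & 3.23 & 7.05\\
 \text{Theorem~\ref{thm-main}} & 2.54 & 6.11 & 13.22\\
 \text{upper bound }\sqrt q-1 & 3 & 7 & 15
\end{array}
\]
We do not prove that $A^-(q)=\sqrt q-1$, and we obtain nothing for odd~$q$.

From~\cite{EHKPWZ} we take the plan of reaching all genera through degree-$2$
covers of modular curves. The covers behind~\eqref{eqn-old} have about twice
the genus of the base but are only known to have as many points, which
accounts for the factor~$\frac12$. The covers used here double the number of
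supersingular points, and multiply the genus by only about~$\frac94$.

\begin{prop}
\label{prop-intro}
Let $q$ and $r$ be as in Theorem~{\rm\ref{thm-main}}. For every sufficiently
large $g$ there are a curve $X$ over $\Fq$, a map $s\colon X\to\PP^1$ of some
degree $D$ in which $0$ splits completely, and a function $\theta\in\Fq(X)$
with poles only above $\infty$, such that the curve
\begin{equation}
\label{eqn-Y}
 Y_\theta\colon\quad z^2+z=s\,\theta^{2r}
\end{equation}
has genus $g$, and
\begin{equation}
\label{eqn-upper}
 g-1<\frac{9r^2-8r+1}{4r(r-1)^2}\,D.
\end{equation}
\end{prop}

Since $Y_\theta$ has $2D$ rational points above $s=0$, the proposition
implies the theorem. The function $\theta$ will be a linear combination of
Moore determinants of torsion points of a Drinfeld module. These satisfy a
differential equation, which lets us read off the genus of $Y_\theta$ from
the leading terms of $\theta$ at the cusps. We then adjust the genus by
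making leading terms cancel at suitable sets of cusps.

Section~\ref{sec-modular} constructs the curves $X$, and
Section~\ref{sec-covers} computes the ramification of $Y_\theta\to X$. In
Section~\ref{sec-vary} we show that the genera of the $Y_\theta$ fill an
interval, and in Section~\ref{sec-level} we choose $X$ so that this interval
contains a given large integer. Section~\ref{sec-limits} describes where the
method stops. Throughout, $r$ and $q$ are fixed as in
Theorem~\ref{thm-main}, and implied constants depend only on~$r$.

\section{Drinfeld modular curves}
\label{sec-modular}

Let $R=\Fr[T]$. By a {\em prime\/} of $R$ we will always mean a monic
irreducible polynomial $\fp$ of degree at least $4$ with $\fp(0)=1$. We write
$|\fp|=r^{\deg\fp}$, and $\Nm$ for the norm from $R/\fp$ to $\Fr$; thus
$\Nm T=1$. Counting elements of norm $1$ shows that for $a\ge4$ the number of
primes of degree $a$ is at least
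\begin{equation}
\label{eqn-primes}
 (r^{a-1}-2r^{a/2})/a\ge r^{a-1}/(2a)\ge8.
\end{equation}

We use the Drinfeld module over $\Fq[s]$ given by
\[
 \phi_T(y)=y^q+sy^r.
\]
Its torsion fields were studied by Joshi~\cite{Jo}. Their Galois groups and
ramification belong to the standard theory of Drinfeld modular
curves~\cite{Ge}, but we derive what we need directly.

Let $\fn$ be a product of distinct primes. The polynomial $\phi_\fn(y)$ is
monic and has derivative~$1$, so its splitting field is unramified over the
affine $s$-line. Its roots form a free $R/\fn$-module
$\phi[\fn]=\bigoplus_{\fp\mid\fn}\phi[\fp]$ of rank~$2$. Since
$\phi_T(y)\equiv y^q\bmod s$, the Frobenius at $s=0$ acts on $\phi[\fn]$ as
the scalar~$T$.

\subsection{Moore determinants}

We work in an algebraic closure of $\Fqbar((1/s))$. Let $\delta$ be the
negative of its valuation, normalized by $\delta(s)=1$, and write
$x\approx x'$ if $\delta(x-x')<0$. Fix $\sigma$ with $\sigma^{r-1}=s$, and put
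\[
 F_0=\Fqbar((1/\sigma)),\qquad F_\fn=F_0(\phi[\fn]).
\]

Call $y$ {\em small\/} if $\delta(y)\le-\delta(s)/(r-1)$, and {\em large\/}
otherwise. In the coordinate $x=\sigma y$ the map $\phi_T$ becomes
$x^r+s^{-r-1}x^q$, so $\phi_\fp$ reduces to a separable polynomial of
degree~$|\fp|$. By Hensel's lemma the small points of $\phi[\fp]$ form a line
over $R/\fp$, and for each nonzero $y$ on this line $\sigma y$ is a unit of
$\Fqbar[[1/s]]$. For every prime we fix a basis $e_\fp,e'_\fp$ of $\phi[\fp]$
with $e_\fp$ small.

For $y\in\phi[\fn]$ let $n=\dim_{\Fr}Ry$, and define
\[
 \theta(y)=\det\bigl((T^iy)^{r^j}\bigr)_{0\le i,j<n},\qquad \theta(0)=1.
\]
This is integral over $\Fq[s]$. Multiplying a nonzero component
$y_\fp\in\phi[\fp]$ of $y$ by $a\in(R/\fp)^*$ multiplies $\theta(y)$ by
$\Nm a$. The {\em height\/} of $y$, or of $\theta(y)$, is the integer
\[
 \sum_{y_\fp\text{ large}}\deg\fp\;-\sum_{y_\fp\ne0\text{ small}}\deg\fp.
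\]
For an integer $k$ put $\xi_k=\sigma^{(1-r^{-k})/(r-1)}$; the denominator of
the exponent is a power of~$2$, so this is well defined. Note that
\begin{equation}
\label{eqn-gap}
 \delta(\xi_k)=\frac{1-r^{-k}}{(r-1)^2},\qquad
 \delta(\xi_k)-\delta(\xi_{k-1})=\frac{r^{-k}}{r-1}.
\end{equation}

\begin{lemma}
\label{lemma-moore}
Let $y\in\phi[\fn]$ have height $k$, and let $\theta=\theta(y)$.
\begin{enumerate}
\item[\rm(i)] We have $s\,d\theta=(\theta^q+\theta)\,ds$.
\item[\rm(ii)] The element $s_y:=s\,\theta^{-(r-1)^2}$ satisfies
$s_y\approx s^{r^{-k}}$.
\item[\rm(iii)] We have $\theta=\gamma(y)\,\xi_k\,(1+\eps)$, where
$\gamma(y)^{(r-1)^2}=1$ and $\delta(\eps)<-r^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y\ne0$.

(i) Let $\mathbf y$ be the column with entries $T^iy$, and let
$\mathbf x=T^{-1}\mathbf y$. Taking powers entrywise, we have
$\mathbf y=\mathbf x^q+s\mathbf x^r$ and $d\mathbf y=\mathbf x^r\,ds$. Only
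the first column of the determinant has nonzero derivative, so
\[
 \theta+s\,\frac{d\theta}{ds}
 =\det(\mathbf x^{r^2},\mathbf y^r,\dots,\mathbf y^{r^{n-1}})
 =\det(\mathbf x^{r^2},\mathbf x^{r^3},\dots,\mathbf x^{r^{n+1}}),
\]
the second step by column operations. The right side is
$\theta(T^{-1}y)^q=\theta^q$.

(ii) For a submodule $V\subset\phi[\fn]$ of order $r^n$, put
$\iota(x)=\prod_{v\in V}(x-v)=\sum a_ix^{r^i}$. Then
$\iota\circ\phi_T=\phi'_T\circ\iota$ with $\phi'_T(x)=x^q+s'x^r$ for some
$s'$, and comparing coefficients gives
\begin{equation}
\label{eqn-isogeny}
 s=a_0^{r-1}s',\qquad s'=s^{r^n}+a_{n-1}+a_{n-1}^q.
\end{equation}
For $V=Ry$, Moore's identity~\cite[\S1.3]{Go} gives $a_0=\theta^{r-1}$, so
$s'=s_y$. We factor this isogeny one prime at a time. Small points make sense
for any value of the parameter with positive $\delta$, and the following
argument applies to any such value.

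Let $V$ be a line in $\phi[\fp]$, and let $V_0$ be the small line. If
$V=V_0$, then $a_{n-1}\approx0$, so $s'\approx s^{|\fp|}$. If $V\ne V_0$,
then $\phi_\fp=\iota'\circ\iota$, where $\iota'$ is the monic isogeny from
$\phi'$ to $\phi$ with kernel $\iota(V_0)$. Here too $\delta(s')>0$, for
otherwise the torsion of $\phi'$ would be integral, and \eqref{eqn-isogeny}
for $\iota'$ would give $\delta(s)\le0$. In both cases, for small $x$ the
formula $\iota(x)=a_0x\prod_{v\ne0}(1-x/v)$ gives
\[
 \delta(\iota(x))\le\delta(a_0)+\delta(x)\le-\delta(s')/(r-1).
\]
So $\iota$ takes small points to small points. If $V\ne V_0$, it follows that
$\iota'$ has small kernel, whence $s'\approx s^{1/|\fp|}$. It also follows
that $\iota$ matches the small lines at all other primes. Composing these
steps proves~(ii).

(iii) Take $(r-1)^2$-th roots in (ii), noting that $r-1$ is odd.
\end{proof}

\subsection{The Galois action}

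We write matrices in the bases $e_\fp,e'_\fp$. Let $G=\SL_2(R/\fn)$, and let
$U\cong R/\fn$ be its upper unipotent subgroup.

\begin{lemma}
\label{lemma-galois}
\begin{enumerate}
\item[\rm(i)] The Galois group of $\phi_\fn$ over $\Fqbar(s)$ is $G$. The
inertia group at infinity is the group $U\rtimes\Fr^*$ of upper triangular
elements of $G$ with diagonal entries in $\Fr^*$, and $\Gal(F_\fn/F_0)=U$.
\item[\rm(ii)] There is a continuous automorphism $\Phi$ of $F_\fn$ that
fixes $\sigma$, is the $q$-th power map on $\Fqbar$, and satisfies
$\Phi e_\fp=T^2e_\fp$ and $\Phi e'_\fp=e'_\fp$.
\item[\rm(iii)] The only ramification break of $F_\fn/F_0$ is $r+1$. In an
intermediate field of degree $w$ over $F_0$ we have
$\ord(ds/s)=(r+1)(w-1)-1$.
\item[\rm(iv)] If $y=\sum(a_\fp e_\fp+a'_\fp e'_\fp)$, then
\[
 \gamma(y)=\kappa\prod_{a'_\fp\ne0}\Nm a'_\fp
 \prod_{a'_\fp=0,\ a_\fp\ne0}\Nm a_\fp,
\]
where $\kappa\in\Fr^*$ depends only on the two sets of primes that index the
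products.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The affine line over $\Fqbar$ has no nontrivial \'etale Galois cover of
odd degree, so the determinant is trivial on the Galois group. Inertia acts
on each $e_\fp$ as it does on $1/\sigma$, so $\Gal(F_\fn/F_0)\subset U$.
Equality holds because $\delta(s_y)=1/\#U$ for $y=\sum e'_\fp$. This
determines the inertia group. The Galois group cannot preserve $Re_\fp$,
since it would act there by a nontrivial character of odd order. Hence it
contains two distinct full unipotent subgroups of the factor $\SL_2(R/\fp)$,
and these generate that factor.

(ii) Extend the coefficientwise Frobenius of $F_0$ to $F_\fn$. Reducing
$\sigma e_\fp$ shows that the extension acts on $e_\fp$ as $T^2$. It differs
from the Frobenius at $s=0$ by an element of $G$, so its determinant
is~$T^2$. Now adjust it by an element of~$U$.

(iii) The ramification subgroups of $U$ are normalized by inertia and by
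$\Phi$, so they are stable under multiplication by $\Fr$ and by $T^2$. Every
element of $R/\fn$ is a square, so they are ideals. The upper numbering passes
to quotients, so it is enough to find the unique break $j$ when $\fn=\fp$.
In an extension of $F_0$ of degree $w$ with single break $j$, the different
exponent is $(j+1)(w-1)$, and $\ord(ds/s)=j(w-1)-1$. Take $w=|\fp|$ and
$y=e'_\fp$. Then $\ord s_y=1-r$ is odd, and
$\ord\theta(y)=-(w-1)/(r-1)$. By Lemma~\ref{lemma-moore}(i) we have
$ds_y/s_y=\theta(y)^{q-1}ds/s$, so $\ord(ds/s)=(r+1)(w-1)-1$. Thus $j=r+1$.

(iv) The group $U$ does not change $\gamma(y)$, so we may replace $a_\fp$ by
$0$ whenever $a'_\fp\ne0$. This gives the formula, with $\kappa=\gamma(y_0)$
for a sum $y_0$ of basis vectors at distinct primes. Since $\Phi$ fixes
$\theta(y_0)$, we have $\kappa^{q-1}=1$. Also $\kappa^{(r-1)^2}=1$, so
$\kappa\in\Fr^*$.
\end{proof}

\subsection{The curves and their cusps}
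\label{sec-curves}

Divide the primes of $\fn$ into two sets $\cP$ and $\cM$, and assume that
$\cP$ contains primes of degrees $4$ and~$5$. The {\em marked points\/} are
the $e_\fp$ for $\fp\mid\fn$ and the $e'_\fp$ for $\fp\in\cP$. Consider the
automorphisms of $\Fq(s,\phi[\fn])$ over $\Fq(s)$ that multiply each marked
point by an element of norm~$1$, and let $X$ be the curve defined by their
fixed field. The central element $T$ is one of them, so $s=0$ splits
completely in $X$. In particular $X$ is geometrically irreducible, and over
$\Fqbar$ it corresponds to the subgroup $H\subset G$ defined by the same
conditions. If $y$ is a sum of marked points at distinct primes, then
$\theta(y)\in\Fq(X)$; we call such a function a {\em monomial}.

A {\em state\/} is an orbit of $U$ on $G/H$, and its {\em width\/} $w$ is its
cardinality. A state is a product of local orbits, one at each prime, and we
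label these as follows. Let $g\in G$ represent the state, and write
$ge_\fp=ae_\fp+a'e'_\fp$.

\begin{itemize}
\item Suppose $\fp\in\cM$. If $a'\ne0$, the orbit has size $|\fp|$; we call
$\fp$ {\em wide\/} and put $u_\fp=\Nm a'$. Otherwise the orbit has size $1$;
we call $\fp$ {\em narrow\/} and put $u_\fp=\Nm a$. Each element of $\Fr^*$
labels one wide orbit and one narrow orbit.
\item Suppose $\fp\in\cP$. Every orbit has size $|\fp|$. The orbits
correspond to the nonzero bottom rows $(a',a'')$ of $g$, modulo
$(a',a'')\sim(xa',x^{-1}a'')$ for $\Nm x=1$. Put
$(u_\fp,v_\fp)=(\Nm a',\Nm a'')\ne(0,0)$. A label with one zero entry occurs
once, and any other label occurs $(|\fp|-1)/(r-1)$ times. The number of
orbits is $c_\fp:=(r-1)(|\fp|+1)$.
\end{itemize}
The degree of $s\colon X\to\PP^1$ is therefore
\begin{equation}
\label{eqn-D}
 D=\sum_{\text{states}}w
 =\prod_{\fp\in\cP}(r-1)|\fp|(|\fp|+1)\prod_{\fp\in\cM}(r-1)(|\fp|+1).
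\end{equation}

The {\em cusps\/} of $X$ are its geometric points above $\infty$; they are
the orbits of $U\rtimes\Fr^*$ on $G/H$. The matrix
$\operatorname{diag}(\zeta^{-1},\zeta)$ multiplies $(u_\fp,v_\fp)$ by
$\zeta^{\deg\fp}$, so our assumption on $\cP$ makes $\Fr^*$ act freely on
states. Thus each cusp consists of $r-1$ states. If $g$ represents one of
them, then $g$ identifies the completion of $\Fqbar(X)$ at the cusp with a
subfield of $F_\fn$ of degree $w$ over $F_0$, and takes $\theta(y)$ to
$\theta(gy)$. This is what we mean by evaluating a function {\em at a
state}.

\section{Degree-2 covers}
\label{sec-covers}

For integers $k$ and $w$ put
\[
 \fd_k(w)=r+2+w\left(\frac{r-1}{2r}+\frac{1-r^{2-k}}{r-1}\right).
\]

\begin{lemma}
\label{lemma-conductor}
Let $F\subset F_\fn$ have degree $w$ over $F_0$, with $w$ sufficiently large
in terms of~$r$. Let $\theta=\sum\lambda_y\theta(y)\in F$ with
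$\lambda_y\in\Fq$. Let $\fd$ be the different exponent of the extension
$z^2+z=s\theta^{2r}$ of $F$, taken to be $0$ if the extension is split.
\begin{enumerate}
\item[\rm(i)] If $\delta(\theta)=\delta(\xi_k)$ with $k\ge4$, then
$\fd=\fd_k(w)$.
\item[\rm(ii)] Suppose that every $y$ in the sum has height at most $1$, and
let $\gamma_k$ be the sum of $\lambda_y\gamma(y)$ over the $y$ of height~$k$.
Then $\fd=r+2$ if $\gamma_1\ne0$; $\fd=r$ if $\gamma_1=0\ne\gamma_0$; and
$\fd=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t$ be a uniformizer of $F$. For $j\ne0$ let $[j]$ be the largest
power of $2$ dividing~$j$. We claim that if $t^j$ occurs in the expansion of
$s$, then
\begin{equation}
\label{eqn-exponents}
 j+(r+1)[j]\ge2w.
\end{equation}
Write $1/\sigma=\Pi(t)$. By Weierstrass preparation, $\Pi(x)-\Pi(t)$ is a
unit of $\Fqbar[[t,x]]$ times $\prod_g(x-gt)$, where $g$ runs over
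$\Gal(F/F_0)$. Put $x=t+\lambda t^{r+2}$, with $\lambda$ an indeterminate.
By Lemma~\ref{lemma-galois}(iii) each factor is divisible by $t^{r+2}$, so
$\Pi(x)/\Pi(t)\equiv1\bmod t^{(r+1)w}$. Since $s=\Pi^{1-r}$, we get
$s(x)\equiv s(t)\bmod t^{2w}$. The term $t^j$ contributes
$\binom ji t^{j+(r+1)i}$ to the coefficient of $\lambda^i$, and $\binom ji$
is odd for $i=[j]$. This proves the claim.

Write $s=f^{2r}+f_1$, where $f_1$ collects the terms whose exponents are not
divisible by $2r$, and let a dash denote $d/dt$. Then
$\ord f=-(r-1)w/(2r)$, and \eqref{eqn-exponents} gives
\[
 \ord f_1\ge2w-r(r+1),\qquad \ord(tf')\ge w/r-(r+1).
\]
Our extension is also defined by $z^2+z=f\theta+f_1\theta^{2r}$. The equation
of Lemma~\ref{lemma-moore}(i) is $\Fq$-linear, so it holds for $\theta$. As
$\ord\theta=-w(1-r^{-k})/(r-1)$, the element
$ft\theta'=f(\theta^q+\theta)\,ts'/s$ has a pole of order
\[
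 m:=\frac{(r-1)w}{2r}+\frac{qw(1-r^{-k})}{r-1}-(r+1)(w-1)=\fd_k(w)-1.
\]
The pole orders of $\theta tf'$ and $f_1\theta^{2r}$ are at most
$2w/(r-1)+r(r+1)$. This is less than $m$ for large $w$, because
$(r-1)/(2r)>(1+r^{-2})/(r-1)$ for $r\ge4$. So $m$ is odd, and it is the
largest odd $j$ for which $t^{-j}$ occurs in $f\theta+f_1\theta^{2r}$. The
pole order of $f\theta$ is at most $(r-1)w/(2r)+w/(r-1)<2m$, so the terms of
even exponent reduce to terms of pole order less than~$m$. Hence $\fd=m+1$.

(ii) We have $s\xi_1^{2r}=\sigma^{r+1}$ and $s\xi_0^{2r}=\sigma^{r-1}$, while
$s\xi_k^{2r}\approx0$ for $k<0$. For $k\le1$ the error in
Lemma~\ref{lemma-moore}(iii) satisfies
$\delta(\eps^{2r})<-2<-\delta(\sigma^{r+1})$. Therefore
\[
 s\theta^{2r}\approx\gamma_1^{2r}\sigma^{r+1}+\gamma_0^{2r}\sigma^{r-1}.
\]
The right side defines an Artin--Schreier character $\chi$ over $F_0$, whose
Artin conductor $a(\chi)$ is the asserted value of~$\fd$. The formula for the
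conductor of an induced representation~\cite[Ch.~VI, \S2]{Se} gives
\[
 \fd+(w-1)(r+2)=\sum_{\chi'}a(\chi\chi'),
\]
where $\chi'$ runs over the characters of $\Gal(F/F_0)$. Every nontrivial
$\chi'$ has conductor $r+2$, and it suffices to show that $\chi\chi'$ does
too. If not, then $\chi'$ is defined by a polynomial in $\sigma$ with leading
term $\gamma_1^{2r}\sigma^{r+1}$. Since $\gamma_1\in\Fq$, the quotient of
$\chi'$ by its conjugate under $\Phi$ is a character of $U$ of conductor less
than $r+2$, and so is trivial. But $\Phi$ acts on $U$ as $T^2$, and $T^2-1$ is
a unit modulo $\fn$. Hence $\chi'$ is trivial, a contradiction.
\end{proof}

Now let $\theta$ be an $\Fq$-linear combination of monomials on $X$, and
suppose that the cover $Y_\theta\to X$ of~\eqref{eqn-Y} is ramified. It can
ramify only at the cusps. The differential $ds$ on $X$ has order $2w-r-2$ at
a cusp of width $w$ and order $0$ elsewhere, so the Hurwitz formula gives
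\begin{equation}
\label{eqn-genus}
 g(Y_\theta)-1=\frac1{r-1}\sum_{\text{states}}\Bigl(2w-r-2+\frac{\fd}2\Bigr).
\end{equation}
If some part of Lemma~\ref{lemma-conductor} applies at every state, then each
summand is less than
\[
 w\Bigl(2+\frac{r-1}{4r}+\frac1{2(r-1)}\Bigr)=w\,\frac{9r^2-8r+1}{4r(r-1)},
\]
and so \eqref{eqn-upper} holds with $g=g(Y_\theta)$. It remains to arrange
that $g(Y_\theta)$ is a prescribed integer.

\section{Varying the genus}
\label{sec-vary}

We will find many disjoint sets of cusps on which $\theta$ can be altered
independently. Each alteration adds an integer to the genus, and we will show
that the sums of these integers fill an interval.

\subsection{The level}

Let $L$ be a large integer, let $P$ be the least power of $2$ with $P\ge2L$,
and put
\[
 b=2\lceil L\log L\rceil,\qquad d=\lceil(\log L)^2\rceil,\qquad \ell=bd/2+P.
\]
Let $\cA$ consist of four primes of each of the degrees $5,6,7$ and
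$4,8,16,\dots,P/2$. Let $\cM$ consist of further primes $\fm_1,\dots,\fm_b$
of degree $d$ and a prime $\fl$ of degree~$\ell$. These exist
by~\eqref{eqn-primes}. Finally let $\cP=\cA\cup\cB$, where $\cB$ is any set of
primes of degree at most $L$ that is disjoint from $\cA\cup\cM$. Implied
constants are independent of~$\cB$. Our goal in this section is the following.

\begin{prop}
\label{prop-interval}
For every large $L$ there is a number $\alpha$ between $2/(r-1)$ and
$3/(r-1)$, independent of $\cB$, with the following property. If $\cB$ has
total degree at least $L^2$, then every integer $g$ with
$|g-\alpha D|\le r^{-3bd}D$ is the genus of some $Y_\theta$, where $\theta$ is
a linear combination of monomials, and satisfies~\eqref{eqn-upper}.
\end{prop}

The total degree of $\cA$ lies between $2P$ and $O(L)$. Every integer in
$[4,3P/2]$ is the total degree of a subset of $\cA$ with at most two primes of
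any one degree: subtract one of $4,5,6,7$ to get a multiple of $4$, then
subtract $P/2$ at most twice, and expand the rest in binary.

\begin{lemma}
\label{lemma-pin}
There are products $m_1,\dots,m_\nu$, with $\nu=O(\log L)$, and a nonzero
vector $\omega\in\{0,1\}^\nu$, with the following properties. Each $m_j$ has
one factor $u_\fa$ or $v_\fa$ for each $\fa$ in a subset of $\cA$ of total
degree~$P$. The vector $(m_1,\dots,m_\nu)$ is a nonzero multiple of $\omega$
if and only if there is a $\zeta\in\Fr^*$ with
$(u_\fa,v_\fa)=(\zeta^{\deg\fa},0)$ for all $\fa\in\cA$.
\end{lemma}

\begin{proof}
Consider the following pairs of subsets of $\cA$ of equal total degree: one
prime and another of the same degree; two primes of degree $a$ and one of
degree $2a$, for $a=4,8,\dots,P/4$; and two primes of degree $a$ and one of
each of the degrees $a\pm1$, for $a=5,6,7$. Enlarge both members of each pair
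to total degree $P$ by adjoining the same set of other primes. For each
resulting set take the product of its $u_\fa$, with $\omega_j=1$. In addition,
for each $\fa\in\cA$ take one such product containing $u_\fa$ and replace
$u_\fa$ by $v_\fa$, with $\omega_j=0$.

Suppose $(m_j)$ is a nonzero multiple of $\omega$. Then all $u_\fa$ are
nonzero, all $v_\fa$ vanish, and $u_\fa=u(\deg\fa)$ depends only on the
degree. Moreover $u(4),\dots,u(8)$ is a geometric progression, say of ratio
$\zeta$, and $u(2a)=u(a)^2$ for $a=4,8,\dots,P/4$. Hence $u(a)=\zeta^a$. The
converse is clear.
\end{proof}

Exactly $r-1$ choices of local orbits at the primes of $\cA$ satisfy the
condition of the lemma.

\subsection{Sites and insertions}

Let $\eta\subset\{1,\dots,b\}$. A monomial $\theta(y)$ has {\em type\/}
$(\eta,a)$ if $y$ is the sum of $e_\fl$, of the $e_{\fm_i}$ with $i\in\eta$,
and of one marked point at each prime in a subset of $\cP$ of total
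degree~$a$. Given a state, let $E$ be the set of $i$ for which $\fm_i$ is
wide, and put
\[
 \beta=\begin{cases}
 \ell+d\,\#E+P & \text{if $\fl$ is wide,}\\
 -\ell+d\,\#E+P=d(\#E-b/2) & \text{if $\fl$ is narrow.}
 \end{cases}
\]
The {\em expected height\/} of the monomial at this state is
\begin{equation}
\label{eqn-height}
 \beta+(a-P)-d\,\#(E\mathbin\triangle\eta).
\end{equation}
This is its height if all its components at primes of $\cP$ are large there.
In that case, by Lemma~\ref{lemma-galois}(iv), its leading coefficient
$\gamma$ is $\kappa$ times a product of labels, namely $u_\fp$ for each
summand $e_\fp$ of $y$ and $v_\fp$ for each summand $e'_\fp$. Here
$\kappa\in\Fr^*$ depends only on the set of primes occurring in $y$ and on
which primes of $\cM$ are wide. In the contrary case the product of labels is
zero, and the height is at least $8$ less than expected. In both cases we call
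$\kappa$ times the product of labels the {\em coefficient\/} of the monomial.
We extend this notion linearly to sums of monomials of equal expected height.

Fix $\rho\in\Fq\setminus\Fr$. For $4\le a\le3P/2$ fix a set $I\subset\cA$ of
total degree $a$, and let
\[
 \Theta(\eta,a)=\sum_{I'\subset I}\rho^{\#I'}\,
 \theta\Bigl(e_\fl+\sum_{i\in\eta}e_{\fm_i}
 +\sum_{\fa\in I\setminus I'}e_\fa+\sum_{\fa\in I'}e'_\fa\Bigr).
\]
Its coefficient is a nonzero multiple of $\prod_{\fa\in I}(u_\fa+\rho v_\fa)$,
and so vanishes at no state.

For $\eta$ of size $b/2$, let $M_1,\dots,M_\nu$ be the monomials of type
$(\eta,P)$ that correspond to $m_1,\dots,m_\nu$. Let $\kappa_j^+$ and
$\kappa_j^-$ be the constants $\kappa$ of $M_j$ at the states with $E=\eta$
and with $\fl$ wide and narrow, respectively. By the pigeonhole principle
there is a family $\cE$ of at least
\[
 \binom b{b/2}\Big/\bigl(b\,r^{2\nu}\bigr)\ge2^{L\log L}
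\]
such sets $\eta$ on which all the $\kappa_j^\pm$ and the residue of
$\sum_{i\in\eta}i$ modulo $b$ are constant. We choose $\cE$ independently of
$\cB$, and call its members {\em sites}. The congruence condition, which is
the device of Graham and Sloane~\cite{GS}, ensures that distinct sites differ
in at least four elements. Put
\[
 \theta_0=1+\sum_{\eta\in\cE}\Theta(\eta,P-1)
 +\sum_{\eta\notin\cE}\Theta(\eta,P+d-2).
\]

Let $\eta$ be a site. List its {\em neighbors}, the sets that differ from it
in one element, as $\eta_1,\dots,\eta_b$, with the $b/2$ supersets first. Let
$\cH=\cB\sqcup\{1,\dots,b\}$. For $h\in\cH$ we choose a monomial $M'_h$.
If $h=\fp\in\cB$, it has type $(\eta,P)$, and its summands at $\cP$ are
$e_\fp$ and some $e_\fa$ with $\fa\in\cA$. If $1\le h\le b$, it has type
$(\eta_h,P+d)$, and its summands at $\cP$ are some $e_\fa$ with $\fa\in\cA$.
The subsets of $\cA$ used here are to be independent of the site, and in the
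second case also of $h$ and~$\cB$.

An {\em insertion\/} at $\eta$ is either the function $Z^*=\Theta(\eta,P+1)$
or a function
\begin{equation}
\label{eqn-insertion}
 Z=\lambda\Bigl(\sum_{j=1}^\nu\lambda_jM_j+\sum_{h\in J}M'_h\Bigr),
 \qquad\lambda\in\Fq^*,\quad\lambda_j\in\Fq,\quad J\subset\cH.
\end{equation}
In particular $0$ is an insertion. We identify insertions at different sites
if they have the same parameters. Put $\up(Z)=\#(J\cap\{1,\dots,b/2\})$ and
$\up(Z^*)=0$.

At a state with $E=\eta$, all the terms of~\eqref{eqn-insertion} have expected
height $\beta$, and the coefficient of $Z$ has the form
\begin{equation}
\label{eqn-Gamma}
 \Gamma=\lambda u\Bigl(\sum_j\lambda_j\kappa_j^\pm m_j
 +\sum_{h\in J}\kappa'_hm'_hx_h\Bigr).
\end{equation}
Here $u=u_\fl\prod_{i\in\eta}u_{\fm_i}$, each $\kappa'_h$ lies in $\Fr^*$, and
$m'_h$ is a product of labels $u_\fa$ with $\fa\in\cA$. Also $x_h=u_\fp$ if
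$h=\fp$, and $x_h=u_{\fm_i}^{\pm1}$ if $\eta_h\mathbin\triangle\eta=\{i\}$.
Let $n^+(Z)$ be the number of these states with $\fl$ wide and $\Gamma=0$, and
let $n^-(Z)$ be the number with $\fl$ narrow and $\Gamma=1$. The quantities
$u$ and $x_h$ and the local orbits at $\cA$ vary independently, and the
distribution of each $x_h$ is invariant under multiplication by $\Fr^*$. So
$n^\pm(Z)$ does not depend on the $\kappa'_h$, and hence not on the site.

Finally, put
\[
 w_0=\prod_{\fp\in\cP}|\fp|,\qquad W=r^{1-P}w_0,\qquad
 c=(r-1)^{b+1}\prod_{\fp\in\cP}c_\fp.
\]
Every width is at least $w_0\ge r^{2P}$, and $W$ is a power of $2$ with
$4\le W\le c$. The odd number $c$ counts the states with a given set of wide
primes.

\begin{lemma}
\label{lemma-additive}
Choose an insertion $Z_\eta$ at each site, and let
$\theta=\theta_0+\sum Z_\eta$. Then some part of
Lemma~{\rm\ref{lemma-conductor}} applies at every state, and
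\[
 g(Y_\theta)=g(Y_{\theta_0})+\sum_{\eta\in\cE}\Delta(Z_\eta)
\]
for an integer-valued function $\Delta$ that does not depend on the site. The
value
\[
 \Delta^*:=\Delta(Z^*)=\frac c{r-1}\Bigl(1+\frac{(r+1)W}2\Bigr)
\]
is odd. For $Z$ as in~\eqref{eqn-insertion} we have
\begin{equation}
\label{eqn-Delta}
 \Delta(Z)=-\frac r{2(r-1)}\bigl(Wn^+(Z)+n^-(Z)\bigr)+\Delta'(\lambda,J)
\end{equation}
for some function $\Delta'$. There is a number $\Delta^\uparrow$ such that all
insertions satisfy
\begin{equation}
\label{eqn-size}
 |\Delta(Z)-\up(Z)\Delta^\uparrow|\le b\Delta^*.
\end{equation}
\end{lemma}

\begin{proof}
We use~\eqref{eqn-height} to find $\fd$ at each state. When $\fl$ is wide, the
width is $w=Wr^{\beta-1}$, so
\begin{equation}
\label{eqn-step}
 \fd_{\beta+j}(w)-\fd_{\beta+j-1}(w)=Wr^{1-j}.
\end{equation}

{\em Suppose that $E$ is a site.} The term $\Theta(E,P-1)$ has expected height
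$\beta-1$. Apart from it, from $Z_E$, and from the constant $1$, all terms
have height at most $\beta-2$.

If $\fl$ is narrow, then $\beta=0$ and Lemma~\ref{lemma-conductor}(ii)
applies. For $Z_E=Z^*$ we get $\fd=r+2$. For the other insertions we get
$\fd=0$ if $\Gamma=1$, and $\fd=r$ if not.

If $\fl$ is wide, then Lemma~\ref{lemma-conductor}(i) applies. For $Z_E=Z^*$
we have $k=\beta+1$. For the other insertions we have $k=\beta$ if
$\Gamma\ne0$. If $\Gamma=0$, then Lemma~\ref{lemma-moore}(iii) and
\eqref{eqn-gap} give $\delta(Z_E)<\delta(\xi_{\beta-1})$, so $k=\beta-1$.

By \eqref{eqn-genus} and \eqref{eqn-step}, the contribution of these states to
$g(Y_\theta)-g(Y_{\theta_0})$ is the stated value of $\Delta^*$ if $Z_E=Z^*$.
Otherwise it is
\[
 \frac r{2(r-1)}\bigl(W(c-n^+(Z_E))-n^-(Z_E)\bigr),
\]
which is at most $\Delta^*$ in absolute value.

{\em Suppose that $E$ is not a site.} The term $\Theta(E,P+d-2)$ has expected
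height $\beta+d-2$. As $E$ is a neighbor of at most one site, the insertions
contain at most one term $\lambda M'_h$ of type $(E,P+d)$. Its height is
$\beta+d$ if $m'_h\ne0$, and at most $\beta+d-8$ otherwise. All other
nonconstant terms have height at most~$\beta$.

If $\fl$ is wide or $\#E\ge b/2$, then $\beta\ge0$, and
Lemma~\ref{lemma-conductor}(i) applies. We have $k=\beta+d$ if $M'_h$ is
present and $m'_h\ne0$, and $k=\beta+d-2$ otherwise. If $\fl$ is narrow and
$\#E<b/2$, then $\beta\le-d$, and Lemma~\ref{lemma-conductor}(ii) applies. We
have $\fd=0$ if $\lambda M'_h$ is present with coefficient $1$, and $\fd=r$
otherwise.

So these states contribute to $g(Y_\theta)-g(Y_{\theta_0})$ only if some
$M'_h$ of type $(E,P+d)$ is present. If $h\le b/2$, the contribution is a
number $\Delta^\uparrow$ independent of $h$, of $\lambda$, and of the site.
If $h>b/2$, it depends only on $\lambda$, because the factor $u_\fl$ absorbs
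the constant $\kappa$. By~\eqref{eqn-step} its absolute value is then at most
$c(W+r)/(2(r-1))\le\Delta^*$.

Each state is thus affected by at most one insertion, and the lemma follows on
adding the contributions. The values of $\Delta$ are integers because they are
differences of genera.
\end{proof}

\subsection{Combinations of insertions}

Let $\psi(x)=(-1)^{\Tr(\rho x)}$, where $\Tr$ is the trace from $\Fq$ to
$\F_2$. This character is nontrivial on $\Fr$ and trivial on $\rho^{-1}\Fr$.
For $h\in\cH$, let $c_h$ be the number of local orbits over which $x_h$ ranges
in~\eqref{eqn-Gamma}, and let $\hat c_h$ be the sum of $\psi(x_h)$ over these
orbits. For $\fp\in\cB$ the label $u_\fp$ vanishes on $r-1$ orbits and takes
each nonzero value on $|\fp|$ orbits. Therefore
\[
 (c_h,\hat c_h)=\begin{cases}
 \bigl((r-1)(|\fp|+1),\ r-1-|\fp|\bigr) & \text{if $h=\fp\in\cB$,}\\
 (r-1,\ -1) & \text{if $1\le h\le b$.}
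 \end{cases}
\]
In both cases $|\hat c_h|\le c_h$ and $\gcd(c_h,\hat c_h)=1$. For
$J\subset\cH$ put
\[
 \pi_J=\prod_{h\in J}\hat c_h\prod_{h\notin J}c_h.
\]
Call a quantity {\em moderate\/} if its absolute value is at most $r^{O(L)}$.
For example, $\#\cH$, $c_h$, $q^\nu$ and $c/\pi_\emptyset$ are moderate,
whereas the number of sites exceeds any given moderate quantity once $L$ is
large.

\begin{lemma}
\label{lemma-chain}
There is a family $\cJ$ of subsets of $\cH$, of moderate size, such that every
integer $n$ with $n/\pi_\emptyset$ moderate can be written as
$\sum_{J\in\cJ}a_J\pi_J$ with moderate integers~$a_J$.
\end{lemma}

\begin{proof}
For each prime number $p$ dividing $\pi_\emptyset$, the set
$J=\{h:p\mid c_h\}$ satisfies $p\nmid\pi_J$. Join each such set to $\emptyset$
by a chain that grows by one element at a time, and list the members of all
the chains as $J_0=\emptyset,J_1,J_2,\dots$. The list has moderate length.
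Let $d_i=\gcd(\pi_{J_0},\dots,\pi_{J_i})$, so that the last $d_i$ is~$1$. For
$i\ge1$ we have $J_i=J_j\cup\{h\}$ for some $j<i$ and $h\notin J_j$, and then
$c_h\pi_{J_i}=\hat c_h\pi_{J_j}$ is divisible by $d_{i-1}$. Hence every
multiple of $d_i$ is congruent modulo $d_{i-1}$ to $a\pi_{J_i}$ for some $a$
with $0\le a<c_h$. Working down the list, we reduce $n$ to a multiple of
$\pi_\emptyset$. The multiplier is moderate because $|\pi_J|\le\pi_\emptyset$
for all~$J$.
\end{proof}

\begin{lemma}
\label{lemma-residues}
There are a set $\cZ$ of insertions, of moderate size, and a moderate integer
$B$, such that every integer $n$ with $0\le n<\Delta^*$ can be written as
$\sum_{Z\in\cZ}a_Z\Delta(Z)$, where the $a_Z$ are integers with $|a_Z|\le B$
and $\sum a_Z\up(Z)=0$.
\end{lemma}

\begin{proof}
For a function $f$ of the insertion~\eqref{eqn-insertion}, and for either
sign, put
\[
 S^\pm_{\lambda,J}(f)=\sum_{\lambda_1,\dots,\lambda_\nu\in\Fq}
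 \psi\Bigl(\sum_j\lambda_j\kappa_j^\pm\omega_j\Bigr)f(Z).
\]
Since $\omega\ne0$, these sums annihilate $\Delta'$ and $\up$. The equation
counted by $n^\pm$ is
\[
 \sum_j\lambda_j\kappa_j^\pm m_j+\sum_{h\in J}\kappa'_hm'_hx_h=a^\pm,
 \qquad\text{where $a^+=0$ and $a^-=(\lambda u)^{-1}$.}
\]
Detecting it with additive characters and summing over the $\lambda_j$, we
find that
\[
 S^\pm_{\lambda,J}(n^\pm)=q^{\nu-1}\sum_{\text{states}}\
 \sum_{\substack{\mu\in\Fq\\ \mu(m_j)=\omega}}
 \psi\Bigl(\mu a^\pm+\mu\sum_{h\in J}\kappa'_hm'_hx_h\Bigr).
\]
By Lemma~\ref{lemma-pin}, exactly $r-1$ choices of local orbits at $\cA$
contribute, and for these $\mu$ and all the $m'_h$ lie in $\Fr^*$. Summing over
the $x_h$ and over $u$ gives
\begin{align*}
 S^+_{1,J}(n^+)=S^-_{\rho,J}(n^-)&=q^{\nu-1}(r-1)^2\pi_J,\\
 S^-_{1,J}(n^-)&=-q^{\nu-1}(r-1)\pi_J.
\end{align*}
The same expansion shows that $S^+_{1,J}(n^-)$ is $q^{\nu-1}$ times an integer
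of absolute value at most~$c$. Since $n^+$ does not depend on $\lambda$,
formula~\eqref{eqn-Delta} now yields
\begin{align}
\label{eqn-fine}
 S^-_{1,J}(\Delta)-S^-_{\rho,J}(\Delta)&=\tfrac12q^\nu\pi_J,\\
\label{eqn-coarse}
 -r\,S^+_{1,J}(\Delta)&=\tfrac12q^\nu\bigl((r-1)W\pi_J+\eps_J\bigr),
\end{align}
where $|\eps_J|\le c$. Both $(r-1)\eps_J$ and $\frac12q^\nu\eps_J$ are
integers, so $\eps_J$ is an integer.

Let $\cZ$ consist of $Z^*$ and the insertions~\eqref{eqn-insertion} with
$J\in\cJ$. As $\Delta^*$ is odd, we can subtract from $n$ a moderate multiple
of $\Delta^*$ to obtain $\frac12q^\nu n'$ with $n'$ an integer. Then
$n'/(W\pi_\emptyset)$ is moderate. Apply Lemma~\ref{lemma-chain} to the
integer nearest $n'/((r-1)W)$, and subtract the corresponding combination of
the numbers~\eqref{eqn-coarse}. What remains is $\frac12q^\nu n''$ with
$|n''|\le r^{O(L)}(W+c)$, so $n''/\pi_\emptyset$ is moderate. A second
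application of Lemma~\ref{lemma-chain} expresses this remainder in terms of
the numbers~\eqref{eqn-fine}.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop-interval}}]
Let $Z^\uparrow$ be the insertion $M'_1$, so that $\up(Z^\uparrow)=1$. Choose
a moderate integer $n_0\ge B\sum_{Z\in\cZ}\up(Z)$, and then a sufficiently
large moderate integer $n_1$, both independent of~$\cB$. Insert $Z^\uparrow$
at $n_0$ sites and $Z^*$ at $n_1$ others. The resulting genus is
\[
 g_1=g(Y_{\theta_0})+n_0\Delta(Z^\uparrow)+n_1\Delta^*.
\]

We claim that every integer $g$ with $|g-g_1|\le\Delta^*$ arises from some
choice of insertions. Start again from $\theta_0$. Insert each $Z\in\cZ$ at
$B+a_Z$ sites, and insert $Z^\uparrow$ at $n_0-B\sum\up(Z)$ further sites. By
Lemma~\ref{lemma-residues} we can choose the $a_Z$ so that the resulting genus
$g'$ is congruent to $g$ modulo $\Delta^*$, and so that the sum of $\up$ over
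all sites is~$n_0$. By~\eqref{eqn-size},
\[
 |g'-g(Y_{\theta_0})-n_0\Delta(Z^\uparrow)|\le2(B\,\#\cZ+n_0)\,b\Delta^*.
\]
So $(g-g')/\Delta^*$ is an integer in $[0,2n_1]$, if $n_1$ was chosen large
enough. Insert $Z^*$ at that many more sites. The number of sites used is
moderate, so there are enough of them, and the claim follows.
Inequality~\eqref{eqn-upper} holds by Lemma~\ref{lemma-additive} and the last
paragraph of Section~\ref{sec-covers}.

It remains to locate the interval. The function $\theta$ that gives $g_1$
involves no prime of~$\cB$. So the part of Lemma~\ref{lemma-conductor} that
applies at a state, and the value of $k$, depend only on the local orbits at
$\cA\cup\cM$. Each summand of~\eqref{eqn-genus} is therefore $O(1)$ plus $w$
times a number in $[2,3]$ that depends only on those orbits. There are at most
$D/w_0$ states, so
\[
 g_1=\alpha D+O(D/w_0)=\alpha D+O(r^{-L^2}D),
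\]
with $\alpha$ as in the statement. Finally $D=cw_0(r^d+1)^b(r^\ell+1)$ and
$\Delta^*\ge cW/2$, so $\Delta^*\ge r^{-2bd}D$ for large~$L$. The proposition
follows.
\end{proof}

\section{Choosing the level}
\label{sec-level}

By~\eqref{eqn-D}, each prime of degree $a$ in $\cB$ adds
\[
 \Lambda(a)=\log(r-1)+2a\log r+\sum_{j\ge1}\frac{(-1)^{j-1}}j\,r^{-ja}
\]
to $\log D$. We need to prescribe $\log D$ with an error much smaller than
$r^{-L}$, and we do so by taking finite differences of~$\Lambda$.

\begin{lemma}
\label{lemma-dense}
If $L$ is large and $\frac12e^{L/10}\le x\le2e^{L/10}$, then $\cB$ can be
chosen so that
\[
 \Bigl|x-\sum_{\fp\in\cB}\Lambda(\deg\fp)\Bigr|\le r^{-L^{4/3}/3}.
\]
\end{lemma}

\begin{proof}
Fix $a_0\ge4$, depending only on $r$, such that there are at least $64r+4$
primes of each degree $a\ge a_0$. Begin with a reserve consisting of $32r$
primes of each degree in $[a_0,L/5)$ and $r^{\lceil L^{3/4}\rceil}$ primes of
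each degree in $[L/5,L-2]$. By~\eqref{eqn-primes}, twice these numbers of
primes are available outside $\cA\cup\cM$. The reserve contributes $o(x)$ to
the sum; let $x'$ be the amount still needed.

Put $\Lambda_0=\log(r-1)+2L\log r$. Since $\log(r-1)/\log r$ is irrational,
there is an integer $n$ with $0\le n-x'/\Lambda_0=O(1)$ for which
$n\Lambda_0-x'$ lies within $r^{-a_0}/2$ of a multiple $2n'\log r$ of
$2\log r$. Here $0\le n'=O(L)$. Add $n-n'$ primes of degree $L$ and $n'$ of
degree $L-1$; by~\eqref{eqn-primes} there are enough. They contribute
$n\Lambda_0-2n'\log r+o(1)$, so the error is now at most $r^{-a_0}$.

For $i\ge1$ let
\[
 \Psi_i(t)=(t-1)^2\prod_{j=1}^{i-1}(r^jt-1)=\sum_h\tau_ht^h.
\]
The {\em move\/} $(i,a)$ changes the number of primes of degree $a+h$ by
$\tau_h$, for each~$h$. We have $\sum|\tau_h|\le4r^{i^2}$. The move changes our
sum by
\[
 \sum_{j\ge i}\frac{(-1)^{j-1}}j\,\Psi_i(r^{-j})\,r^{-ja}.
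\]
Since $\frac13\le|\Psi_i(r^{-j})|\le1$ for $j\ge i$, the size of this change
lies between $r^{-ia}/(4i)$ and $2r^{-ia}$ when $a\ge4$.

We go through a list of moves, applying each move or its inverse until the
error is smaller than the change that it makes. First come the moves $(1,a)$
for $a=a_0,\dots,\lfloor L/2\rfloor$. Each is used at most $8r$ times, so
together they change the number of primes of any degree by at most~$32r$. Next
come the moves $(i,a)$ with
\[
 2\le i\le i_0:=\lceil L^{1/3}\rceil,\qquad L/5\le a\le L/2,\qquad ia>L/2,
\]
in order of increasing~$ia$. The intervals $[iL/5,iL/2]$ for consecutive $i$
overlap, so successive values of $ia$ differ by $O(i_0)$. Each of these moves
is therefore used $r^{O(i_0)}$ times. Together they affect only degrees in
$[L/5,L-2]$, and change the number of primes of each such degree by at most
$r^{O(L^{2/3})}$. Thus the reserve suffices. The final error is at most
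$2r^{-i_0\lfloor L/2\rfloor}\le r^{-L^{4/3}/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop-intro}}]
Given a large integer $g$, put $L=\lceil10\log\log g\rceil$, and let $\alpha$
be as in Proposition~\ref{prop-interval}. Let $D_0$ be the value of $D$ when
$\cB$ is empty, so that $\log D_0=O(bd)$. Lemma~\ref{lemma-dense} applies to
$x=\log(g/(\alpha D_0))$ and gives a set $\cB$ with
\[
 |g-\alpha D|=O\bigl(r^{-L^{4/3}/3}D\bigr).
\]
The total degree of $\cB$ is at least a positive constant times $x$, so it
exceeds~$L^2$. Since $bd=O(L(\log L)^3)=o(L^{4/3})$,
Proposition~\ref{prop-intro} follows from Proposition~\ref{prop-interval}.
This also completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\section{Limits of the method}
\label{sec-limits}

The constant $\frac89$ comes from Lemma~\ref{lemma-conductor}(i). For large
$r$, a cusp of width $w$ contributes about $2w$ to $2g(X)-2$ and about $w/2$
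to the different, and $4w/(4w+w/2)=\frac89$.

The proof of that lemma also indicates why the characteristic matters. If
$\theta^{2r}$ is replaced by $\theta^{\lambda r}$, where $\lambda$ is a power
of the characteristic, then our estimates for the pole orders of the two terms
$f\theta$ and $f_1\theta^{\lambda r}$ become roughly $w/\lambda$ and
$(\lambda-2)w$. Both are less than $w$ only if $1<\lambda<3$. So we cannot
gain by raising the exponent, and the gain is not available in odd
characteristic.

To prove that $A^-(q)=\sqrt q-1$ with degree-$2$ covers of these curves, one
would need covers of flexible genus whose different has degree $o(g)$ and in
which almost all supersingular points split. We do not know whether such
covers exist.

\end{document}
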